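# Positive-Norm Bound States in the Continuum of the Ladder Bethe–Salpeter Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ladder Bethe–Salpeter equation for two scalar particles, with Feynman propagators, above the two-particle threshold. For every ratio of the constituent masses, including equal masses, and every sufficiently heavy exchanged scalar, we prove that there are couplings at which an S-wave bound state lies in the continuum. The state has exactly zero width, a nonzero square-integrable equal-time wave function, and positive norm. No symmetry protects it from decay. We find its mass asymptotically. For $m_1/m_2>2+\sqrt3$ there is a second family, with the universal limit $M^2=2(m_1^2-m_2^2)^2/(m_1^2+m_2^2)$.

## 1. Introduction

The purpose of this paper is to prove that the ladder Bethe–Salpeter (BS) equation has positive-norm bound states heavier than their two constituents together. The effect is relativistic: the Schrödinger equation with a Yukawa potential has no positive eigenvalue at any coupling [1].

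Levels above threshold were reported in numerical work on a quasipotential equation [2], and later for the electron–proton system [3]. The closest earlier work is Khelashvili's [4]. He separated variables in the differential form of the massless-exchange Wick–Cutkosky equation [5]. For strong repulsion he obtained levels with an approximate mass formula, and argued that those even in the relative time have positive norm. The differential form does not retain the $i0$ prescriptions, however, and the solutions were not checked in the integral equation.

A variant with retarded propagators was solved in [6]. For massive exchange, abnormal states have been found numerically below threshold [7], while a numerical continuation past threshold found virtual states but no resonances [8]. For equal masses, states odd in the relative time decouple from the continuum by symmetry [9], but their equal-time wave function is zero. We know of no earlier proof that the equation with Feynman propagators has an embedded state of positive norm.

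Let $\mu$ be the exchanged mass, $\lambda$ the coupling in (3) below, and $m^2=(m_1^2+m_2^2)/2$.

**Theorem.** *There are numbers $\lambda_j\to+\infty$ and $\delta_j=O(1/\ln\lambda_j)$, and an index $j_0$, with the following property. Fix $j\ge j_0$ and any ratio $m_1/m_2\ge1$. For all sufficiently large $\mu/m$ there is a coupling $\lambda=\lambda_j+o(1)$ at which the BS equation has a positive-norm S-wave bound state in the continuum, with*
$$M^2=\Big(\frac{24}{1+36\delta_j}+o(1)\Big)(m_1^2+m_2^2)\ln\frac\mu m .\tag{1}$$
*For $m_1=m_2$ it is even in the relative time. If $m_1/m_2>2+\sqrt3$, there is also a coupling $\lambda_j+o(1)$ with such a state of mass*
$$M^2=(2+o(1))\,\frac{(m_1^2-m_2^2)^2}{m_1^2+m_2^2}.\tag{2}$$

Here $o(1)$ refers to $\mu/m\to\infty$. Unlike in [4], the exchange is massive and attractive. Section 2 explains why we leave the massless model.

We expand around the $O(4)$-symmetric limit of heavy exchange, noted for example in [10], and show that the decay amplitude of one level changes sign. Cancellation of a decay amplitude is a familiar source of embedded states in coupled-channel quantum mechanics [11].

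## 2. The ladder equation and its reduction

With $P^2=M^2=4W^2$ and $\lambda=g_1g_2/(4\pi^2\mu^2)$, the vertex function satisfies
$$\Gamma(p)=-\frac{\lambda\mu^2}{4\pi^2i}\int\frac{d^4q\;\Gamma(q)}{[(p-q)^2-\mu^2+i0]\,[(\frac P2+q)^2-m_1^2+i0]\,[(\frac P2-q)^2-m_2^2+i0]}.\tag{3}$$
Put
$$d=\tfrac12(m_1^2-m_2^2),\qquad Q^2=m^2+zd-W^2(1-z^2)-i0,\qquad\langle\,\cdot\,\rangle=\tfrac12\int_{-1}^1dz .$$

**Massless exchange.** For equal masses, Cutkosky's representation [5] leads to
$$-f''+n^2f=\lambda'(1-z^2)f/Q^2,\qquad z=\tanh\alpha,\qquad \lambda'=g_1g_2/16\pi^2,$$
with $f(\alpha)$ decaying at both ends. Above threshold this has no nonzero solution for real $\lambda'\neq0$.

Indeed, multiply by $\bar f$ and integrate. The imaginary part forces $f=0$ at both zeros of $Q^2$. The same identity on an interval where $\lambda'Q^2<0$ then gives $f\equiv0$ there. Since $f/Q^2$ is now locally integrable, $f'$ is continuous, and Gronwall's inequality gives $f\equiv0$ everywhere. Thus this representation gives no embedded state for either sign of the coupling. From now on $\mu=1$.

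**Coordinate space.** For $M<m_1+m_2+\mu$, equation (3) admits a Wick rotation in coordinate space [12]. Write $r=|x|$ and $\rho=|\vec x|$ for $x\in\mathbb R^4$. Combining the constituent propagators with a Feynman parameter gives
$$\kappa\Gamma=A\Gamma:=V\,(G*\Gamma),\qquad\kappa=\frac{8\pi^2}\lambda,\qquad V=\frac{K_1(r)}r,\qquad G=\langle e^{zWx_4}K_0(Qr)\rangle .\tag{4}$$
This is also the continuation to $M^2+i0$ of the Euclidean equation valid below threshold. The wave function is $\psi=G*\Gamma$.

We work with S-waves, in the Hilbert space with squared norm $\int|\Gamma|^2/V$. The operator $A$ is Hilbert–Schmidt for $W<1/2$. Deforming the $z$ contour continues it analytically across the cut. Put $(\Gamma,f)=\int\Gamma(\vec x,-x_4)f(x)\,d^4x$. The form $(\Gamma,G*\tilde\Gamma)$ is symmetric.

Suppose $\kappa$ is an algebraically simple eigenvalue at $W=W_B$, with a real eigenvector $\Gamma$. If the number $\mathcal N$ below is nonzero, the off-shell ladder sum has a pole:
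$$(\kappa-A)^{-1}V=\frac{\Gamma\,(\Gamma,\cdot\,)}{\mathcal N\,(W_B^2-W^2)}+\text{regular},\qquad\mathcal N=\Big(\Gamma,\frac{\partial G}{\partial W^2}*\Gamma\Big).\tag{5}$$
The norm has the sign of $\mathcal N$ (cf. [13]). By a *bound state in the continuum* we mean such a pole at real $M>m_1+m_2$, with $0\ne\psi(\cdot,x_4=0)\in L^2(\mathbb R^3)$.

Above threshold $Q^2=(zW-\omega)^2-k^2$, where $\omega=-d/2W$ and $k^2=W^2+\omega^2-m^2>0$. Integrating $\operatorname{Im}K_0=\frac\pi2J_0$ over the interval $Q^2<0$ gives
$$\operatorname{Im}G=\frac{\pi k}{2W}e^{\omega x_4}\frac{\sin k\rho}{k\rho}.$$
On S-waves, convolution with $\operatorname{Im}G$ therefore has rank one. It vanishes when the decay amplitude
$$\Gamma_{\rm on}=\int e^{-\omega x_4}\frac{\sin k\rho}{k\rho}\,\Gamma\,d^4x\tag{6}$$
is zero. *It is thus enough to solve (4) with $\operatorname{Re}G$ in place of $G$, and to arrange that $\Gamma_{\rm on}=0$.*

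The same condition gives normalizability. With $E_i=(\vec p^{\,2}+m_i^2)^{1/2}$, the spatial Fourier transform of $G$ is the continuation of
$$\frac{2\pi^2e^{-Wx_4}}{E_1E_2}\int d\tau\,e^{M\tau-E_1|\tau|-E_2|x_4-\tau|}.$$
It falls like $|\vec p|^{-3}$. Its only singularity is a simple pole at $|\vec p|=k$, with residue proportional to $e^{\omega x_4}$. In $G*\Gamma$ this residue is multiplied by $\Gamma_{\rm on}$.

**Expansion for small masses.** Let $\ell(z)=-\ln(|Q|e^{\gamma_E}/2)$ and $\Lambda=\langle\ell\rangle=\ln(1/W)+O(1)$. The series for $K_0$ gives $\operatorname{Re}G=G^{\log}+G^{\rm loc}$, where
$$G^{\log}=\langle\ell\,e^{zWx_4}I_0(Qr)\rangle,\qquad G^{\rm loc}=h_0+W^2h_2+m^2\tilde h_2+Wd\,h_3+W^4h_4+\dots\tag{7}$$
The function $h_3$ is odd in $x_4$, the omitted fourth-order terms contain $m^2$ or $d^2$, and
$$h_0=-\ln r,\quad h_2=\frac{\rho^2\ln r-r^2}6,\quad\tilde h_2=\frac{r^2(1-\ln r)}4,\quad h_4=-\frac{\rho^4\ln r}{120}-\frac{x_4^2r^2}{60}+\frac{r^4}{80}.$$
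With $\Delta$ the four-dimensional Laplacian and $B=4\partial_4^2-2\Delta$, differentiation gives
$$\Delta^2h_0=8\pi^2\delta^{(4)},\qquad\Delta^2h_2=Bh_0,\qquad\Delta^2h_4=Bh_2-h_0+\text{const}.\tag{8}$$

**Separation of variables.** Put $x_4=r\cos\chi$ and $U_L=\sin(L+1)\chi/\sin\chi$. Call $y$ the radial function of $r^{-3/2}y(r)U_L$. With $\nu=L+\frac12$, the operator $\Delta^2$ acts on $y$ as $T_L^*T_L$, where
$$T_L=\Big(\partial_r+\frac{\nu-1}r\Big)\Big(\partial_r+\frac\nu r\Big),\qquad\ker T_L=\operatorname{span}(r^{-\nu},r^{2-\nu}).$$
We have
$$\begin{aligned}\Delta(r^\sigma U_L)&=(\sigma-L)(\sigma+L+2)\,r^{\sigma-2}U_L,\\ B(r^\sigma U_L)&=r^{\sigma-2}\big[(\sigma+L)(\sigma+L+2)U_{L-2}+(\sigma-L)(\sigma-L-2)U_{L+2}\big].\end{aligned}\tag{9}$$
On radial functions, $B$ lowers $L$ through $T_L$ and raises it through $T^*_{L+2}$.

The problem will reduce to the one-dimensional equations
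$$T_L^*T_Ly=\lambda Vy+F.\tag{10}$$
Call $y$ *admissible* if $r^{-3/2}y$ is bounded on $(0,\infty)$. Take $F=0$. For $L\ge1$, admissible solutions correspond to eigenvectors of the positive compact operator $V(h_0*\cdot)$. For $L=0$, they correspond to eigenvectors of its compression to $\int\Gamma=0$.

**The $\lambda_j$ of the Theorem are the couplings at which (10) with $L=2$, $F=0$ has a nonzero admissible solution.**

## 3. Solutions of the one-dimensional equations

In this section $\lambda\to\infty$, and solutions of (10) are real and admissible. Constants do not depend on $\lambda$. They may depend on $L$ only when $L$ is said to be fixed.

Put $n=L+1$ and $y_0=y$, and write (10) as
$$\begin{aligned}y_0'&=-\tfrac\nu ry_0+y_1,& y_1'&=-\tfrac{\nu-1}ry_1+y_2,\\ y_2'&=\tfrac{\nu-1}ry_2+y_3,& y_3'&=\tfrac\nu ry_3+\lambda Vy_0+F.\end{aligned}\tag{11}$$
Let $q=(\lambda V)^{1/4}$, and let $N$ be a large absolute constant. Define $R\sim\ln\lambda$ by $q(R)=2N$, and put $s=r-R$. Since $e^rV$ decreases, $\int_0^Rdr/q\le C$, and $\lambda V\le Ce^{-s}$ for $s\ge0$.

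Let $I=[r_-,r_+]$ be the component of $\{q\ge N(1+n/r)\}$ containing $r=1$. Set
$$w_i=q^{3/2-i}y_i,\qquad w_*=\max_I|w|,\qquad\|F\|=\sup_{r\le R}q^{-1/2}|F|+\sup_{r\ge R}e^{s/2}|F| .$$

For fixed $L$, Volterra iteration controls the two ends. On $(0,r_-]$, where $r_-\asymp\lambda^{-1/2}$, the equation in the variable $\ln r$ has constant coefficients up to terms $O(r^2/r_-^2)$. Hence
$$|r^iy^{(i)}|\le C(w_*+\|F\|)\,q(r_-)^{-3/2}(r/r_-)^{3/2},\qquad i\le3.\tag{12}$$
If $F=0$, the last exponent can be replaced by $L+3/2$.

On $[R,\infty)$ the Cauchy kernel of $T_L^*T_L$ is bounded by a fixed power of $1+|r-r'|$. Hence, together with three derivatives,
$$y=\alpha e_0+\beta e_1+O\big((|\alpha|+|\beta|+\|F\|)e^{-s/2}\big).\tag{13}$$
Here $e_0,e_1\in\ker T_L$ have Cauchy data $(1,0)$ and $(0,1)$ at $R$. In particular $e_1=\frac R2[(r/R)^{2-\nu}-(r/R)^{-\nu}]$.

The first lemma combines Levinson's asymptotic integration [14] with a sign argument of Leighton and Nehari [15].

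**Lemma 1.** *For fixed $L$ we have $w_*\le C(\min_I|w|+\|F\|)$. If $F=0$, this holds uniformly for $n\le c_0\lambda^{1/4}$, with $c_0>0$ small.*

*Proof.* In the variable $\xi=\int q\,dr$,
$$dw/d\xi=(J+D)w+(0,0,0,q^{-5/2}F).$$
Here $J$ is the cyclic shift and $D=\operatorname{diag}(d_0,d_1,-d_1,-d_0)$, with
$$d_0=\frac{3q'}{2q^2}-\frac\nu{rq},\qquad d_1=\frac{q'}{2q^2}-\frac{\nu-1}{rq}.$$
On $I$ we have $|D|\le C/N$. The total variation of $D$ is at most $C\int_I(1+1/r)(1+n/r)q^{-1}dr\le C/N$.

The eigenvalues $\sigma$ of $J+D$ solve $(\sigma^2-d_0^2)(\sigma^2-d_1^2)=1$. Two are real and close to $\pm1$, and two are purely imaginary. Diagonalize, with growing and decaying components $\zeta_\pm$ and oscillating components $\zeta,\bar\zeta$. Put $\epsilon=Cw_*/N+C\|F\|$, where the first constant is independent of $N$ and $L$. Then $|\zeta|$ varies by at most $\epsilon$ on $I$, and
$$|\zeta_\pm(\xi)|\le e^{-|\xi-\xi(r_\pm)|/2}|\zeta_\pm(r_\pm)|+\epsilon .\tag{14}$$

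Suppose $F=0$. If all $y_i$ are positive at some point, (11) keeps them positive to its right, and $r^{-\nu}y_3$ increases. This contradicts $y_3\to0$ at infinity. If all $(-1)^iy_i$ are positive, they stay so to the left, and $r^\nu y_0$ increases as $r\downarrow0$. This contradicts admissibility. The same applies to $-y$.

The real eigenvectors of $J$ are $(1,\pm1,1,\pm1)$, so these exclusions give
$$|\zeta_\pm|\le C(|\zeta|+|\zeta_\mp|+\epsilon)\quad\text{at }r_\pm .$$
For $F\ne0$ the same follows after subtracting, on each end interval, a particular solution with $w(r_\pm)=O(\|F\|)$. The $\xi$-length of $I$ tends to infinity, so (14) gives $w_*\le C\min|\zeta|+C\epsilon$. Take $N$ large. ∎

**Lemma 2.** *Put $S=w_*+|\alpha|+|\beta|+\|F\|$, and fix $L$.*

*(a) For large $\lambda$, $S\le C(|\beta|+\|F\|)$.*

*(b) If $L\ne2$ and $\lambda=\lambda_j$ with $j$ large, then $S\le CR\|F\|$. In particular, the homogeneous equation has no nonzero admissible solution.*

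*Proof.* (a) Otherwise there is a sequence $\lambda\to\infty$ with $S=1$ and $\beta,\|F\|\to0$. By (13), a subsequence converges, locally uniformly in $s\in\mathbb R$, to the solution
$$\alpha_\infty\sum_{i\ge0}\frac{((2N)^4e^{-s})^i}{i!^4}$$
of $y''''=(2N)^4e^{-s}y$. Since $|y|\le w_*$ on $I$, the limit is bounded for $s<0$. Thus $\alpha_\infty=0$ and $w(R)\to0$. Lemma 1 gives $S\to0$, a contradiction.

(b) By (a), the $L=2$ eigenfunction is unique up to a factor. Let $u$ be the one with $\beta=1$. We evaluate
$$\Omega(u,y)=u'''y-u''y'+u'y''-uy'''$$
at $r_1=\lambda^{-1/4}$ and at $r_2=R+R^{1/4}$.

*The outer point.* Elements of $\ker T_L$ satisfy $e''=-2Le'/r-\nu(\nu-2)e/r^2$. So (13) gives
$$\Omega(r_2)=(4-2L)\beta/R+o(S/R).\tag{15}$$

*Between the points.* The operator $T_L^*T_L$ differs from $\partial_r^4$ by multiples of $\partial_rr^{-2}\partial_r$ and $r^{-4}$. Hence $\Omega'+uF$ is $O(S/r^2q)$ on $[r_1,R]$, and $O(S(1+s)^2/R^2)$ on $[R,r_2]$. Therefore
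$$\Omega(r_2)-\Omega(r_1)=o(S/R)+O(\|F\|).\tag{16}$$

*The inner point.* Compare with the equation $r^2T_L^*T_L\varphi=\lambda\varphi$. For large $\xi_c=2\lambda^{1/4}r^{1/2}$, its solutions have differentiable asymptotic expansions with leading terms $r^{3/4}e^{\pm\xi_c}$ and $r^{3/4}e^{\pm i\xi_c}$ [14]. For $L=0$, the two-dimensional space of solutions regular at the origin contains one with no growing term. By the sign argument above it is not purely decaying. It can thus be normalized to
$$\varphi_0=\lambda^{-3/8}r^{3/4}\big[\cos(\xi_c+\xi_0)+O(1/\xi_c)\big].\tag{17}$$
The operator
$$-\lambda^{-1/2}r^{-1}(r\partial_r-\nu-1)(r\partial_r-\nu-3)$$
intertwines $r^2T_L^*T_L$ with $r^2T_{L+1}^*T_{L+1}$, as one checks on powers of $r$. It preserves regularity at the origin and the form (17). So every $L$ has a regular solution $\varphi_L$ of the form (17), *with the same phase* $\xi_0$.

On $(0,r_1)$ we have $V-r^{-2}=O(|\ln r|)$, $|y|\le CSq^{-3/2}$ and $|\varphi_L|\le Cq^{-3/2}$. Green's formula on this interval gives $\Omega(y,\varphi_L)(r_1)=O(S\lambda^{-1/8})$. Likewise $\Omega(u,\varphi_2)(r_1)=O(\lambda^{-1/8})$.

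On $[r_1/2,2r_1]$, whose $\xi$-length is of order $\lambda^{1/8}$, the quantities $D$, $dD/d\xi$ and $q^{-2}$ are $O(\lambda^{-1/8})$. The variation-of-constants formula behind (14) therefore puts $w(r_1)$ within $O(S\lambda^{-1/8})$ of the plane $w_2=-w_0$, $w_3=-w_1$. On that plane $\Omega$ is the area form $2(w_0\tilde w_1-w_1\tilde w_0)$. Up to these errors, the vectors $w$ of $u$ and of $y$ are thus both parallel to that of (17). Hence $\Omega(u,y)(r_1)=O(S\lambda^{-1/8})$.

With (15) and (16) this gives $|\beta|\le o(S)+CR\|F\|$. Now apply (a). ∎

Lemma 2 leaves open accidental degeneracies with very large $L$. We will separate these by means of
$$\tau_L=\int_0^\infty y_1^2\,dr\Big/\int_0^\infty\lambda Vy^2\,dr ,$$
defined for nonzero homogeneous solutions with $L\ge2$. Integration by parts shows that $\tau_L=\int|\partial\psi|^2/\int|\Delta\psi|^2$, where $\psi=r^{-3/2}yU_L$.

**Lemma 3.** *At $\lambda=\lambda_j$ with $j$ large, $\tau_2\ge R\lambda^{-1/4}/C$. Uniformly in $L\ge3$, we have $\tau_L\le C(1+R/L)\lambda^{-1/4}$.*

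*Proof.* For $u$, the numerator is at least $R/C$ by (13). The denominator is at most $C\int q\,dr\le C\lambda^{1/4}$.

Now let $L\ge3$ and $b\ge0$. In (11), integrate $y_3$ and $y_2$ from infinity, and $y_1$ from $b$. Minkowski's and Schwarz's inequalities give
$$\int_b^\infty y_1^2\le\frac Cn\Big[b\,y_1(b)^2+\int_b^\infty\lambda Vy^2\,dr\int_b^\infty r\lambda V\min(r-b,r/n)^4\,dr\Big].\tag{18}$$
With $b=0$ this gives $\tau_L\le C\lambda/n^5$, which settles $n\ge c_0\lambda^{1/4}$.

For smaller $n$ we use a virial identity that follows from (11):
$$\begin{aligned}\mathcal P&=r\big(\tfrac12y_2^2-y_1y_3+\tfrac12\lambda Vy^2\big)+(L+2)y_0y_3-Ly_1y_2,\\ \mathcal P'&=\tfrac12(2-rK_0/K_1)\,\lambda Vy^2 .\end{aligned}$$
The function $\mathcal P$ vanishes at $0$ and $\infty$, and $|\mathcal P|\le Crq\,w_*^2$ on $I$. The factor $2-rK_0/K_1$ is at least $1$ for $r\le1$. It is at most $-r/2$ for $r\ge r_+$, if $c_0$ is small. We bound $\int y_1^2$ on three intervals.

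- On $(r_+,\infty)$ the identity gives $\int\lambda Vy^2\le Cq(r_+)w_*^2$. Since $q(r_+)=N(1+n/r_+)$, the last integral in (18), with $b=r_+$, is at most $Cr_+$. Hence $\int y_1^2\le C(1+R/n)w_*^2$.
- On $I$ we have $\int y_1^2\le w_*^2\int dr/q\le Cw_*^2$.
- On $(0,r_-)$ the identity gives $\int\lambda Vy^2\le Cnw_*^2$. The same bound holds for $\int y_2^2$, because $(y_1y_2-y_0y_3)'=y_2^2-\lambda Vy^2$. From $y_1=\int_0^r(r'/r)^{\nu-1}y_2\,dr'$ we get $\int y_1^2\le Cn^{-2}\int y_2^2\le Cw_*^2$.

Finally, $\int w_0^2\,d\xi\ge\min|w|^2/C$ over each unit $\xi$-interval in $I$. This is true for $D=0$, and hence for small $D$. By Lemma 1 the denominator of $\tau_L$ is at least $\lambda^{1/4}w_*^2/C$. ∎

## 4. Levels above threshold

By Lemmas 2 and 3 we can choose first $L_0\ge6$, and then $j_0$, so that the following holds for $j\ge j_0$. Every homogeneous admissible solution at $\lambda_j$, other than multiples of $u$, has $L>L_0$ and $\tau_L\le\tau_2/10$. We call these solutions *partners*.

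Fix such a $j$ and the mass ratio, put $\kappa_0=8\pi^2/\lambda_j$, and let $m\to0$. We consider two ranges:

- **(I)** $W^2=t\,m^2\ln(1/m)$, with $6\le t\le24$.
- **(II)** $W^2=t\,m^2$, with $t\le2$ in a small closed neighbourhood of $d^2/m^4$.

The value $t=d^2/m^4$ lies above threshold exactly when $m_1/m_2>2+\sqrt3$. We use (II) only in that case. The symbol $\tilde O(W^i)$ means $O(W^i|\ln W|^C)$. Estimates as $m\to0$ may depend on $j$.

Let $\Gamma_0=V\psi_0/\kappa_0$ be the $L=2$ eigenvector, with $\psi_0=h_0*\Gamma_0$. Put
$$\mathcal D=\partial_4^2-\tfrac13\vec\nabla^2=\tfrac13(B+\Delta),\qquad Y=x_4^2-\tfrac13\rho^2=\tfrac13r^2U_2 .$$
Normalize $\Gamma_0$ so that $\int\Gamma_0f=(\mathcal Df)(0)$ for polynomials $f$ of degree at most 3. Equivalently, $\psi_0\sim\mathcal Dh_0=2Y/r^4$ at infinity. This is possible by (13). The radial function of $\psi_0$ is then $au$, with $a\asymp R^{-3/2}$.

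**The eigenvalue.** Expand $V(\operatorname{Re}G*\cdot)=\sum A_i$ by degree in the masses, with $A_0=V((h_0+\Lambda)*\cdot)$. For $i\ge1$ we have $\|A_i\|\le\Lambda(CW)^i$. The operator $A_i$ changes $L$ by at most $i$, since its convolution kernel is a sum of radial functions times powers of $x_4$ up to the $i$th. Also, $A_1$ acts only within $L\le1$.

Let $\Pi$ be the orthogonal projection on the finite-dimensional span of $\Gamma_0$ and the partners. On its complement, $(\kappa_0-A_0)^{-1}$ stays bounded as $\Lambda\to\infty$. Indeed, $\Lambda$ multiplies a rank-one projection in the sector $L=0$. There the resolvent tends to that of the compression to $\int\Gamma=0$, which exists by Lemma 2.

Eliminating the complement leaves the matrix $\kappa_0+\Pi A_2\Pi+\tilde O(W^3)$. Its elements between $\Gamma_0$ and the partners are $\tilde O(W^5)$, because the partners have $L\ge7$.

Moments of order at most one vanish on the range of $\Pi$, so we may compute $\Pi A_2\Pi$ in momentum space. There $h_0,\tilde h_2,h_2$ become $8\pi^2$ times $p^{-4}$, $-2p^{-6}$ and $(2p^2-4p_4^2)p^{-8}$. Hence
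$$\Pi A_2\Pi=-2\kappa_0(m^2\tau+W^2X),\qquad\tau=\operatorname{diag}(\tau_L).$$
The matrix $X$ is symmetric, with $-\tau\le X\le\tau$, and $X\Gamma_0=0$ by (9).

On the partners, $m^2(\tau_2-\tau)-W^2X$ has an inverse of norm $O(m^{-2})$. In range (II) this follows from $\tau\le\tau_2/10$. In range (I), $W^2X$ dominates on $(\ker X)^\perp$, and the Schur complement on $\ker X$ is at least $m^2(\frac9{10}\tau_2+o(1))$.

We can therefore eliminate the partners too, for $\kappa$ in a disc about $\kappa_0(1-2m^2\tau_2)$ of radius a small multiple of $m^2$. By Rouché's theorem, the disc contains exactly one eigenvalue. It is simple, real and continuous in $W$, and
$$\begin{aligned}\kappa&=\kappa_0(1-2m^2\tau_2)+\tilde O(W^3),\\ \Gamma&=\Gamma_0+\Gamma_1+\tilde O(W^3),\qquad\Gamma_1=(\kappa_0-A_0)^{-1}(1-\Pi)A_2\Gamma_0 .\end{aligned}\tag{19}$$
The same argument applies to the complex operator $A$, for which $\ell$ acquires $i\pi/2$ where $Q^2<0$. So $A$ also has exactly one eigenvalue in the disc, and it is simple.

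**The decay amplitude.** Put $c=\int\Gamma_1=-W^2/3+\eta$, and let $[\,\cdot\,]_L$ denote a harmonic component. By (19),
$$\kappa_0[\Gamma_1]_0=V\big(h_0*[\Gamma_1]_0+W^2[h_2*\Gamma_0]_0+Z\big),\qquad Z=\Lambda c+W^2\langle z^2\ell\rangle .\tag{20}$$
Regard $c$ and $W^2$ as given and $Z$ as unknown. The first equation in (20) is then uniquely solvable, by Lemma 2 and the Fredholm alternative. Linearity gives
$$Z=C_1W^2+C_2\eta,\qquad\Gamma_1=W^2\hat\Gamma+O(|\eta|+m^2),\tag{21}$$
where $C_1$, $C_2$ and $\hat\Gamma$ depend only on $j$. Here $\int\hat\Gamma=-\frac13$ and
$$\kappa_0\hat\Gamma=V\hat\psi,\qquad\hat\psi=h_0*\hat\Gamma+h_2*\Gamma_0+C_1,\qquad(\Delta^2-\lambda_jV)\hat\psi=B\psi_0 .$$
Only $L=0,4$ occur in $\hat\psi$. Indeed, $[h_2*\Gamma_0]_2$ is biharmonic by (8) and (9), and is $O(\ln r)$, so it vanishes.

Since $[h_2]_2=-\frac18Y\ln r$, formula (9) gives $[\mathcal Dh_2]_0=-\frac13\ln r-\frac5{36}$. The logarithms in $[\hat\psi]_0$ cancel at infinity, and we define
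$$\delta_j=\lim_{r\to\infty}[\hat\psi]_0=C_1-\tfrac5{36}.$$

Let $av_0$ and $av_4$ be the radial functions of $\hat\psi$. Then $v_0$ is admissible and solves (10) with $L=0$ and $F=T_2u$. We have $\|T_2u\|\le C$, so Lemma 2 bounds the coefficients $\alpha,\beta$ of $v_0$ by $CR$. By (13), $r^{-3/2}v_0$ tends to a limit of size $O(R^{1/2})$. Thus $\delta_j=O(1/R)$.

Comparing the two expressions for $Z$ gives
$$\eta=W^2\,\frac{\frac5{36}+\delta_j-\langle(z^2-\frac13)\ell\rangle}{\Lambda-C_2}.\tag{22}$$
Inserting (19) in (6) gives
$$\Gamma_{\rm on}=c+\omega^2+\tfrac13k^2+\tilde O(W^3)=\eta+\tfrac13\big(d^2/W^2-m^2\big)+\tilde O(W^3).\tag{23}$$

In range (I) we have $m/W\to0$, so that
$$\langle(z^2-\tfrac13)\ell\rangle\to-\tfrac12\langle(z^2-\tfrac13)\ln(1-z^2)\rangle=\tfrac19 .$$
In range (II) we have $\eta=O(m^2/\Lambda)$. Hence, uniformly in $t$,
$$\frac{3\Gamma_{\rm on}}{m^2}\to\frac{1+36\delta_j}{12}\,t-1\quad\text{in (I)},\qquad\frac{3\Gamma_{\rm on}}{m^2}\to\frac{d^2}{m^4t}-1\quad\text{in (II)}.$$

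For large $j$, both limits change sign inside their ranges. The real continuous function $\Gamma_{\rm on}(W)$ therefore has an exact zero in each range, at the masses (1) and (2). At such a zero, $\Gamma$ solves the full equation (4), and $\kappa$ is a simple eigenvalue of $A$.

The equal-time wave function is square integrable by Section 2. It is nonzero because $\psi\to\psi_0$ locally uniformly, and $\psi_0(\vec x,0)=-a\rho^{-3/2}u(\rho)$. For $m_1=m_2$, simplicity makes $\Gamma$ even in $x_4$.

## 5. Normalization condition

It remains to show that $\mathcal N>0$ at these zeros. Below, a dot denotes $\partial/\partial W^2$ at fixed $\Gamma$, $m_1$ and $m_2$. The imaginary part of $G$ does not contribute, since its quadratic form is proportional to $\Gamma_{\rm on}^2$.

**The logarithmic part.** Write $Q^2=W^2(z-z_+)(z-z_-)$. In range (II) the zeros $z_\pm$ stay away from each other and from $\pm1$. In range (I) we have $1\mp z_\pm\asymp m^2/W^2$ and $W^2\dot z_\pm=O(m^2/W^2)$. It follows that $W^2\langle z^i\dot\ell\rangle=O(i+1)$ in both ranges, and that it tends to $-\frac12\langle z^i\rangle$ in (I). The expansion (7) may thus be differentiated term by term.

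By (19) and the moments of $\Gamma_0$, we have $(\Gamma,G^{\log}*\Gamma)=\langle\ell\Phi\rangle+\tilde O(W^5)$, where
$$\Phi=\big[(\mathcal D+c)^2e^{zWx_4}I_0(Qr)\big]_{x=0}=(z^2W^2+c)^2+2z^2W^2Q^2+\tfrac13Q^4 .$$
Its average is
$$\langle\Phi\rangle=(c+\tfrac13W^2)^2+\tfrac29W^2m^2+\tfrac13m^4+\tfrac19d^2 .$$
The contribution to $\mathcal N$ is therefore
$$\mathcal N^{\log}=\Lambda\big(\tfrac23\eta+\tfrac29m^2\big)+\langle(\ell-\Lambda)\dot\Phi\rangle+\langle\dot\ell\,\Phi\rangle+\tilde O(W^3).\tag{24}$$

**The local part.** We have $(\Gamma_0,h_2*\Gamma_0)=0$, and $(\Gamma_0,h_3*\Gamma_0)=0$ by parity. Using (21),
$$\mathcal N^{\rm loc}=2W^2\!\int\Gamma_0f+O(m^2+|\eta|)+\tilde O(W^3),\qquad f=[h_2*\hat\Gamma+h_4*\Gamma_0]_2 .\tag{25}$$

In range (II), equations (22), (24) and (25) give
$$\mathcal N=\tfrac29m^2\Lambda+O(m^2)>0 .$$

In range (I) the terms are of the same order and must be evaluated. At the zero of (23),
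$$\eta=\big(\tfrac13+o(1)\big)m^2,\qquad\Lambda m^2=\big(\tfrac1{12}+3\delta_j+o(1)\big)W^2 .$$
The first term of (24) is thus $(\frac1{27}+\frac43\delta_j+o(1))W^2$. The second, divided by $W^2$, tends to
$$-\tfrac12\big\langle(\tfrac{20}3z^4-6z^2+\tfrac23)\ln(1-z^2)\big\rangle=\tfrac2{45}.$$
The third is $o(W^2)$, since $\langle\Phi\rangle=o(W^4)$.

To evaluate (25), write
$$h_4=r^4\Big[\Big(\frac1{120}-\frac{\ln r}{192}\Big)U_0+\Big(\frac{\ln r}{384}-\frac1{240}\Big)U_2-\frac{\ln r}{1920}U_4\Big].$$
Formula (9) gives $[\mathcal Dh_4]_2=-(\frac1{24}\ln r+\frac7{480})Y$. The multipole expansion at infinity then reads
$$f=[-\tfrac13h_2+\mathcal Dh_4]_2+O(\ln r)=-\tfrac7{480}Y+O(\ln r).$$
We have $\int\Gamma_0Y=\frac83$ and $8\pi^2\Gamma_0=\Delta^2\psi_0$. Also $\Delta^2f=[B\hat\psi]_2-\psi_0$, by (8). Apply Green's formula to $\psi_0$ and $f+\frac7{480}Y$. Since $\int_{S^3}U_2^2=2\pi^2$, we obtain
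$$\int\Gamma_0f=-\frac7{180}+\frac{a^2}4\int_0^\infty u\,\big(T_2^*v_0+T_4v_4-u\big)\,dr .\tag{26}$$

We show that the last integral is $O(R^2)$. Let $u^f\in\ker T_2$ be the leading part of $u$ in (13). Let $p$ solve $T_4p=u^f$ with $p(R)=p'(R)=0$. Let $\theta(s)$ be a smooth cutoff, equal to $0$ for $s\le0$ and to $1$ for $s\ge1$. Then $\tilde v=v_4-\theta p$ is admissible and solves (10) with $L=4$ and
$$F=T_4^*\big(u-T_4(\theta p)\big)+\lambda_jV\theta p,\qquad\|F\|\le C .$$
So Lemma 2 gives $S\le CR$ for $\tilde v$, as it did for $v_0$.

On $r\le R$ the integrand in (26) is $O(R/q)$, which contributes $O(R)$. On $r\ge R$, equation (13) and $T_2^*r^{3/2}=0$ give
$$T_4v_4-u=O(Re^{-s/2}),\qquad T_2^*v_0=O\big((R/r)^{5/2}+Re^{-s/2}\big),\qquad u=O\big(R\,(R/r)^{1/2}\big).$$
This region contributes $O(R^2)$. Since $a^2\asymp R^{-3}$, we conclude that $\int\Gamma_0f=-\frac7{180}+O(1/R)$.

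Adding the contributions in range (I),
$$\lim_{m\to0}\frac{\mathcal N}{W^2}=\frac1{27}+\frac2{45}-\frac7{90}+O(1/R)=\frac1{270}+O(1/\ln\lambda_j).$$
This is positive for all $j\ge j_0$, after increasing $j_0$ if necessary. The Theorem is proved. ∎

## 6. Conclusions

The ladder BS equation with the exchange of one massive scalar has positive-norm bound states in the continuum, for every ratio of the constituent masses. For equal masses they are even in the relative time and survive in the equal-time wave function. This establishes, for the integral equation with Feynman propagators, the kind of state proposed in [4].

As $\mu/m\to\infty$, the number of couplings that carry such a state grows without bound. So does the ratio $M/(m_1+m_2)$ in the family (1). The states are poles of the off-shell Green function, with a residue that vanishes on the mass shell.

The result has three limitations. For given masses the coupling must be tuned, since no symmetry forbids the decay. The proof does not give a numerical value of $j_0$. Finally, the couplings are far beyond the range in which the ladder approximation represents the underlying field theory [10], so the Theorem is a statement about the ladder equation itself. Whether a repulsive massive exchange can bind in the continuum remains open.
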